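\documentclass[oneside,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Opp}{\operatorname{Opp}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\irr}{\mathrm{irr}}
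\newcommand{\sss}{\mathrm{ss}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tR}{\widetilde{\Rep}}

\begin{document}
\title[Virtually free groups and reductive groups]{Arithmetic representation growth of virtually free groups in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M35, 20C07, 14L30, 20G40, 32S35}

\begin{abstract}
We count the points over finite fields of the character varieties of a finitely generated virtually free group with values in any connected reductive group. If the characteristic divides no torsion order, the counts are given by finitely many polynomials, for which we prove closed formulas. In the other characteristics this can fail already for $\GL_2$. The compactly supported cohomology of the character varieties is of Hodge--Tate type. For free groups its mixed Hodge numbers depend only on the rank and the Weyl group of the target. This proves a conjecture of Florentino, Nozad and Zamora in a stronger form.
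\end{abstract}
\maketitle

\section{Introduction}
\noindent Let $\Gamma$ be a finitely generated group and $G$ a split connected reductive group over $\Z$. The \emph{character variety} $X(G)=\Hom(\Gamma,G)/\!\!/G$ parametrizes the completely reducible homomorphisms $\Gamma\to G$ up to conjugation. The irreducible ones form an open subscheme $X^\irr(G)$. This paper is about the \emph{counting functions}
\begin{equation}\label{countfct}
r^\sss_G(q):=\#X(G)(\F_q),\qquad r^\irr_G(q):=\#X^\irr(G)(\F_q).
\end{equation}
For $G=\GL_d$ they count the semisimple and the absolutely simple representations of dimension $d$ over $\F_q$ up to isomorphism.

Assume that $\Gamma$ is virtually free, and let $N$ be the least common multiple of the orders of its torsion elements. Building on work of M.~Reineke on quivers \cite{Re} and of S.~Mozgovoy and M.~Reineke on free groups \cite{MR}, F.~Korthauer proved the following.

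\begin{thm}[{\cite{Ko}}]\label{known}
For $G=\GL_d$ there are $R^\sss,R^\irr\in\Z[s]$ such that $r^\sss_G(q)=R^\sss(q)$ and $r_G^\irr(q)=R^\irr(q)$ for all prime powers $q\equiv1\bmod N$.
\end{thm}

The congruence says that $\F_q$ is \emph{suitable} in the sense of \cite{Ko}. There the polynomials are computed by plethystic formulas, one connected component at a time.

For other targets the earlier formulas concern free groups and type $A$. The groups $\SL_2$ and $\SL_3$ were treated in \cite{CL,LM,BH}. C.~Florentino, A.~Nozad and A.~Zamora \cite{FNZ} proved that $\SL_n$ and $\PGL_n$ give the same E-polynomial. They conjectured that the character varieties of a free group for any two Langlands dual groups are of Hodge--Tate type and have equal E-polynomials. The Hodge--Tate property was left open even for $\SL_n$ with $n\geq4$. \'A.~Gonz\'alez-Prieto and A.~Zamora \cite{GZ} stratified $X(G)$ by Levi subgroups, which leaves the irreducible stratum as the unknown.

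We extend Theorem \ref{known} to all reductive groups and all fields for which such a statement can hold in general, and we lift it from point counts to cohomology.

\begin{thm}\label{summary}
Let $\Gamma$ be finitely generated and virtually free.
\begin{compactenum}[a)]
\item For every $G$ there is a finite Galois extension $K/\Q$, unramified outside $N$, with the following property. On the prime powers $q$ coprime to $N$, the functions \eqref{countfct} are polynomials in $q$ which depend only on the Frobenius class of $q$ in $\Gal(K/\Q)$. For $\GL_d$ they depend only on $q\bmod N$.
\item The compactly supported cohomology of $X(G)_\C$ and of $X^\irr(G)_\C$ is of Hodge--Tate type.
\item Suppose that $N$ is coprime to the index of connection of the root system of $G$, as is always the case for free $\Gamma$. Then the mixed Hodge numbers of this cohomology depend only on $\Gamma$, the rank of $G$ and the Coxeter type of its Weyl group. In particular they agree for Langlands dual groups.
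\end{compactenum}
Neither coprimality condition can be dropped. For every prime $p$ there is a $\Gamma$ with $N=p$ such that $r^\sss_{\GL_2}$ and $r^\irr_{\GL_2}$ are not polynomial on the extensions of any finite field of characteristic $p$.
\end{thm}

Closed formulas for the counting functions are given in Theorem \ref{formula}. They determine the E-polynomials. We do not compute the individual Betti numbers.

The Hall algebra is replaced by the part of the Tits building fixed by a representation, as in Serre's theory of complete reducibility \cite{Se}. Its Euler characteristic generalizes the coefficients of the element $\varepsilon^{-1}$ in \cite[Lemma 3.4]{Re}, and we compute it by the shelling argument of Solomon and Tits \cite{So}. We then carry out this computation with sheaves over $\Z[1/N]$. Related decompositions over Levi subgroups, for intersection cohomology in characteristic zero, appear in \cite{BDIKP}. They are not used here.

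Section \ref{prelim} collects background material, and Section \ref{spaces} treats the spaces of homomorphisms before passing to the quotient. Section \ref{building} develops the methods based on the building. The main results, Theorems \ref{formula} and \ref{main}, are proved in Section \ref{counting}. Section \ref{examples} contains examples, including those in characteristic dividing $N$. Section \ref{structure} is devoted to Langlands duality.

\section{Preliminaries}\label{prelim}
\noindent The results quoted in this section are known.

\subsection{Virtually free groups}
The finitely generated virtually free groups are the fundamental groups of finite connected graphs of finite groups.\footnote{see \cite[\S II.2.6]{Trees} and \cite{KPS}} Fix such a graph for $\Gamma$, with vertex groups $\Gamma_v$ and edge groups $\Gamma_e\hookrightarrow\Gamma_{s(e)},\Gamma_{t(e)}$. For any group or group scheme $H$ there is an equivalence of groupoids or stacks
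\begin{equation}\label{glue}
[\Hom(\Gamma,H)/H]\simeq\Bigl[\bigl\{(\phi_v,g_e): {}^{g_e}\phi_{s(e)}|_{\Gamma_e}=\phi_{t(e)}|_{\Gamma_e}\bigr\}\Big/\prod\nolimits_vH\Bigr],
\end{equation}
where $\phi_v\in\Hom(\Gamma_v,H)$ and $g_e\in H$.

Put $\Lambda=\Z[1/N]$. The chain complex of the Bass--Serre tree is a resolution of $\Lambda$ of length one by finitely generated projective $\Lambda[\Gamma]$-modules. By Schanuel's lemma, the augmentation ideal $J\subseteq\Lambda[\Gamma]$ is finitely generated and projective.

\subsection{Reductive groups and character varieties}
Reductive groups are connected unless stated otherwise. A \emph{Levi subgroup} of a reductive group $G$ over a field $k$ is a $k$-subgroup $L$ which becomes a Levi factor of a parabolic subgroup over $\bar k$. We write $A_L$ for its maximal central torus. The \emph{corank} of $L$, or of a parabolic subgroup with Levi factor $L$, is $\dim A_L-\dim A_G$. The group $W_L=N_G(L)/L$ acts on $V_L=X_*(A_L/A_G)\otimes\mathbb R$, and $\det$ denotes the determinant of this action.

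A subgroup $H\subseteq G(\bar k)$ is \emph{irreducible} if it lies in no proper parabolic subgroup. It is \emph{completely reducible} if every parabolic subgroup containing it has a Levi factor containing it. These terms apply to homomorphisms through their images. We write $\Rep(G)$ for the scheme $\Hom(\Gamma,G)$. We use the following facts.
\begin{compactenum}[(i)]
\item $H$ is completely reducible if and only if it is irreducible in some Levi subgroup. In that case $C=Z_G(H)^\circ_{\rm red}$ is reductive, and $L\mapsto A_L$ is a bijection from the Levi subgroups in which $H$ is irreducible to the maximal tori of $C$.\footnote{see \cite[\S3]{BMR}}
\item A subgroup of a Levi subgroup $L$ is completely reducible in $L$ if and only if it is so in $G$. If $k$ is perfect and $H\subseteq G(k)$, complete reducibility can be tested with parabolic $k$-subgroups and their Levi $k$-factors.\footnote{see \cite[\S\S3, 5]{BMR}}
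\item The scheme $X(G)=\Spec\mathcal O(\Rep(G))^G$ is of finite type over $\Z$, and its formation commutes with base change up to universal homeomorphism. The map $\Rep(G)\to X(G)$ sends closed invariant sets to closed sets. The geometric points of $X(G)$ are the conjugacy classes of completely reducible homomorphisms. A homomorphism into a parabolic subgroup defines the same point as its projection to a Levi factor.\footnote{see \cite{Ses}, \cite{Al} and \cite[\S3]{BMR}}
\item For a standard Levi subgroup $L$, the morphism $X(L)\to X(G)$ is finite.\footnote{see \cite{Co}}
\item Let $\Sigma$ be a finite group whose order is invertible in $\Lambda$. Over $\Lambda$, the scheme $\Hom(\Sigma,G)$ is smooth and its sheaf quotient by $G$ is finite \'etale. The centralizer of a section over any $\Lambda$-scheme is smooth and affine, with reductive identity component and finite \'etale component group.\footnote{see \cite[Lemma A.1, Thm. A.7]{DHKM} and \cite[Thm. 1.9(1)]{BCT}}
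\end{compactenum}

\subsection{Geometric methods}
Fix an odd prime $\ell$ and a finite Galois extension $K/\Q$. Put $S=\Spec\Z[1/N\ell]$. We use the six operations for $\Ql$-sheaves on quotient stacks in the enhanced form of \cite{LZ}, so that a commutative cube of complexes has a total complex. For $f\colon Y\to S$ we write $h(Y,\mathcal E)=Rf_!\mathcal E$ and $h(Y)=Rf_!\Ql$. The complex $h(Y)$ is bounded above and commutes with base change.

\begin{de}
A constructible sheaf on $S$ is \emph{good} if it satisfies the following two conditions.
\begin{compactitem}
\item[(L)] It is lisse, that is, constant on the strict henselization $\Z_p^{\rm sh}$ for every $p\nmid N\ell$.
\item[(T)] Over $K$ it is a successive extension of sheaves $\Ql(-j)$.
\end{compactitem}
A complex is good if all its cohomology sheaves are good.
\end{de}

Each condition passes to Tate twists and direct summands. It also passes to the middle term of a five-term exact sequence from the other four terms. In particular, cones of morphisms between good complexes are good.

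\begin{lem}\label{action}
Let $H$ be a split reductive group, or a standard parabolic subgroup of one, acting on a separated scheme $Y$ of finite type. Then $h(Y)$ is good if and only if $h([Y/H])$ is good. The same holds for (L) alone over $\Z_p^{\rm sh}$ and for (T) alone over $K$.
\end{lem}
\begin{proof}
Let $T\subseteq B\subseteq H$ be a split maximal torus and a Borel subgroup. The characters of $T$ generate the rational cohomology of $H/B$. By Leray--Hirsch, $h([Y/B])$ is a nonempty finite sum of shifted twists of $h([Y/H])$. The map $[Y/T]\to[Y/B]$ is an iterated affine bundle, and $Y\to[Y/T]$ is an iterated $\mathbb G_m$-torsor. For a $\mathbb G_m$-torsor $Y_1\to Y_0$ we have the Gysin sequence
\[
h^{i+1}(Y_0)\to h^{i+2}(Y_1)\to h^i(Y_0)(-1)\to h^{i+2}(Y_0)\to h^{i+3}(Y_1).
\]
So $h(Y_1)$ is good if $h(Y_0)$ is. The converse follows by descending induction on $i$.
\end{proof}

\section{Some invariants of representation spaces}\label{spaces}

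\subsection{Counting homomorphisms}
Taking groupoid cardinalities in \eqref{glue} gives, for every finite group $H$,
\begin{equation}\label{homcount}
\frac{\#\Hom(\Gamma,H)}{\#H}=\sum_{(\phi_v)}\frac{\prod_e\#Z_H(\phi_{s(e)}(\Gamma_e))}{\prod_v\#Z_H(\phi_v(\Gamma_v))}.
\end{equation}
The sum runs over the families of conjugacy classes of homomorphisms $\phi_v\colon\Gamma_v\to H$ whose restrictions agree on every edge group. Thus $\#\Hom(\Gamma,H)$ is determined by data attached to finite groups.

\subsection{Cohomology of representation spaces}
\begin{prop}\label{repgood}
There is a field $K$, independent of $\ell$, such that $h(\Rep(P))$ is good for every standard parabolic subgroup $P$ of every standard Levi subgroup of $G$. For $G=\GL_d$ one can take $K=\Q(\zeta_N)$.
\end{prop}
\begin{proof}
First let $P=L$ be reductive. We check (L) over $B=\Z_p^{\rm sh}$ and (T) over $B=K$.

Over $\Z_p^{\rm sh}$, smooth surjective schemes have sections and reductive groups are split. So (v) gives the following statements for each vertex or edge group $\Sigma$.
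\begin{compactitem}
\item The scheme $\Hom(\Sigma,L)_B$ is the disjoint union of the open and closed orbits of finitely many sections.
\item Their centralizers have split reductive identity components, and all their components have sections.
\item Two of the finitely many sections occurring below which lie in the same orbit are conjugate under $L(B)$.
\end{compactitem}
The same statements hold over a sufficiently large number field $K$. If $L$ is a product of general linear groups, they hold over $\Q(\zeta_N)$ by Brauer's theorem on splitting fields.

By \eqref{glue}, the stack $[\Rep(L)/L]_B$ is a finite disjoint union of stacks $[\prod_eY_e/\prod_vZ_v]$. Here $Z_v$ is the centralizer of a section $\phi_v$, and $Y_e$ is the transporter from $\phi_{s(e)}|_{\Gamma_e}$ to $\phi_{t(e)}|_{\Gamma_e}$. Each $Y_e$ is empty or a trivial torsor under a centralizer. Hence $Y=\prod_eY_e$ is a disjoint union of copies of a split reductive group.

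Lemma \ref{action}, applied to this group acting on itself, shows that $h(Y)$ satisfies the condition in question. By the same lemma so does $h([Y/\prod_vZ_v^\circ])$, and hence so does its direct summand $h([Y/\prod_vZ_v])$. A last application of the lemma shows that $h(\Rep(L))$ is good.

Now let $P=U\rtimes L$. The group $U$ has a filtration by normal subgroups $U_i$ of $P$ such that $V_i=U_i/U_{i+1}$ is a vector group on which $P$ acts linearly through $L$.\footnote{see \cite[Exp. XXVI, Prop. 2.1]{SGA3}} Since $J$ is projective, $H^2(\Gamma,V_i)=0$. Moreover $Z^1(\Gamma,V_i)=\Hom_\Gamma(J,V_i)$ is a direct summand of a power of $V_i$, compatibly with base change. It is therefore a vector bundle on $\Rep(L)$, and $\Rep(P/U_{i+1})\to\Rep(P/U_i)$ is a torsor under its pullback. So $h(\Rep(P))$ is a sum of shifted twists of direct summands of $h(\Rep(L))$.
\end{proof}

From now on $K$ is such a field.

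\section{Building methods}\label{building}

\subsection{Projections}
For parabolic $k$-subgroups $P$ and $Q$, the intersection $P\cap Q$ contains the centralizer of a maximal split torus, and the \emph{projection}
\[
P^Q:=(P\cap Q)R_u(P)\subseteq P
\]
is a parabolic $k$-subgroup.\footnote{see \cite[\S4]{BT}}

\begin{lem}\label{proj}
Let $G$ be reductive over a field $k$, and let $Q$ be a parabolic $k$-subgroup.
\begin{compactenum}[a)]
\item If $P$ contains a Levi $k$-factor $L$ of $Q$, then $P^Q$ has Levi factor $L$, and $P^Q\cap R_u(Q)=P\cap R_u(Q)$.
\item Let $P'$ have a Levi $k$-factor in common with $Q$. The parabolic $k$-subgroups $P\supseteq P'$ with $P^Q=P'$ form a Boolean interval. It consists of $P'$ alone if and only if $P'$ is opposite to $Q$.
\item Let $Q$ be minimal among the parabolic $k$-subgroups containing a subgroup $H\subseteq G(k)$. Then every parabolic $k$-subgroup $P\supseteq H$ contains a Levi $k$-factor of $Q$, and $H\subseteq P^Q$.
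\end{compactenum}
\end{lem}
\begin{proof}
Consider the roots of the maximal split subtorus of $A_L$, and call those in $R_u(Q)$ positive. If $M\supseteq L$ is the Levi factor of $P$, then $P^Q=(M\cap Q)R_u(P)$. This proves a).

The groups $P\supseteq P'$ correspond to the subsets $D$ of the set of simple roots of $P'$. We have $P^Q=P'$ if and only if all roots in $D$ are positive. No simple root of $P'$ is positive exactly when $P'$ is opposite to $Q$. This proves b).

For c), note that $H\subseteq P\cap Q\subseteq Q^P\subseteq Q$, so $Q^P=Q$ by minimality. Choose the centralizer of a maximal split torus inside $P\cap Q$. Comparing roots shows that the Levi factor of $Q$ containing it lies in $P$.
\end{proof}

\subsection{The Euler characteristic of the fixed building}
For a Levi subgroup $L$ over a finite field $k$, put $\epsilon_L=(-1)^a$, where $a$ is the $k$-rank of $A_L$. For a parabolic $k$-subgroup $P$ with Levi factor $L$, put $\epsilon_P=\epsilon_L$.

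\begin{prop}\label{euler}
Let $G$ be reductive over $k=\F_q$, and let $H\subseteq G(k)$ be a subgroup. Then
\[
\sum_{P\supseteq H}\epsilon_P=\sum_L\epsilon_L.
\]
Here $P$ runs over parabolic $k$-subgroups, and $L$ runs over the Levi subgroups in which $H$ is irreducible over $\bar k$.
\end{prop}
\begin{proof}
Choose $Q$ as in Lemma \ref{proj}c) and group the terms on the left by $P^Q$. A Boolean interval with more than one element contributes zero. So the left side equals $\epsilon_Q$ times the number of parabolic $k$-subgroups which contain $H$ and are opposite to $Q$.

If there is such a subgroup, then $H$ lies in a Levi $k$-factor $M$ of $Q$, and in no proper parabolic $k$-subgroup of $M$. Then $H$ is completely reducible by (ii). Hence both sides vanish unless $H$ is completely reducible.

Assume that it is. By (ii), such an $M$ exists. Let $C$ be as in (i), with $n$ positive roots. Let $\lambda$ be a $k$-cocharacter defining $Q$ and $M$; it takes values in $C$. By minimality of $Q$, every $k$-cocharacter of $Z_C(\lambda)$ is central in $M$. Reductive groups over $k$ are quasi-split, so $Z_C(\lambda)$ is a torus with the same split part as $A_M$. Thus $C\cap Q$ is a Borel subgroup of $C$, and $\epsilon_Q=(-1)^{\operatorname{rk}_kC}$.

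The opposites of $Q$ containing $H$ are permuted simply transitively by the centralizer of $H$ in $R_u(Q)(k)$. This centralizer is $R_u(C\cap Q)(k)$. So the left side is $(-1)^{\operatorname{rk}_kC}q^n$.

By (i), the right side is $\sum_T(-1)^{\operatorname{rk}_kT}$, summed over the maximal $k$-tori of $C$. This sum also equals $(-1)^{\operatorname{rk}_kC}q^n$.\footnote{Take degrees in the expansion of the trivial character of $C(k)$ in Deligne--Lusztig characters, \cite[7.1, 7.14]{DL}.}
\end{proof}

\subsection{The stratification by corank}
We return to a split group $G$ over $S$, with a totally ordered set $\Delta$ of simple roots. For $I\subseteq\Delta$ let $P_I$ be the standard parabolic subgroup, of corank $\#(\Delta\setminus I)$. Put
\[
\pi_I\colon\tR_I:=G\times^{P_I}\Rep(P_I)\longrightarrow\Rep(G).
\]
This map is proper. Its fibre $\cB_I$ over a geometric point $\rho$ consists of the parabolic subgroups of type $I$ containing $\rho(\Gamma)$.

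By Lemma \ref{proj}, all minimal parabolic subgroups containing $\rho(\Gamma)$ have the same corank $c(\rho)$. The condition $c(\rho)\geq c$ is closed. Let $\Rep^c$ be the locus where $c(\rho)=c$, so that $\Rep^0=\Rep^\irr(G)$. Let $\cL_c$ be a set of standard representatives of the conjugacy classes of Levi subgroups of corank $c$.

\begin{lem}\label{strata}\mbox{}
\begin{compactenum}[a)]
\item The sets $\Rep^c$ are the preimages of the strata $X^c$ of a filtration of $X(G)$ by closed subsets.
\item The complex $h(X^c)$ is a direct summand of $\bigoplus_{L\in\cL_c}h(X^\irr(L))$.
\item If $h(\Rep^\irr(G))$ is good, then so is $h(X^\irr(G))$.
\end{compactenum}
\end{lem}
\begin{proof}
Let $Q$ be minimal for $\rho$. The projection $\rho'$ of $\rho$ to a Levi factor of $Q$ is irreducible in that factor. So $\rho'$ is completely reducible and $c(\rho')=c(\rho)$. Now (iii) gives a).

For $L\in\cL_c$ the preimage of $X^c$ in $X(L)$ is $X^\irr(L)$. By (iv), the map $g\colon\bigsqcup_{L\in\cL_c}X^\irr(L)\to X^c$ is finite. By (i) and the conjugacy of maximal tori in $C$, each geometric fibre of $g$ is a single $W_L$-orbit for a single $L$. Thus $\Ql$ is the invariant part of $g_*\Ql$, which gives b). In characteristic zero this is the stratification of \cite{GZ}.

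By (i), the group $G/A_G$ acts on $\Rep^\irr(G)$ with finite stabilizers. By a), the quotient stack has the separated adequate moduli space $X^\irr(G)$. Hence it has finite diagonal, and $X^\irr(G)$ is its coarse space.\footnote{see \cite[Thm. 8.3.2]{Al}} Such a stack and its coarse space have the same complex $h$.\footnote{see \cite[\S5]{Ol}} So c) follows from Lemma \ref{action}.
\end{proof}

\subsection{The Steinberg complex}
The complexes $R\pi_{I*}\Ql$ form a commutative cube under pullback. Let $\St$ be its total complex on $\Rep(G)$, with the term of type $I$ shifted by $[-\#(\Delta\setminus I)]$. The signs are given by the order on $\Delta$. On $\Rep^0$ we have $\St=\Ql$. On $\Rep^c$ the terms of corank greater than $c$ vanish. So for $I$ of corank $c$ there is a morphism
\[
\beta\colon R\pi_{I*}\Ql[-c]\longrightarrow\St\qquad\text{on }\Rep^c.
\]

\begin{lem}\label{stalk}
Let $\rho$ be a geometric point of $\Rep^c$, and let $Q$ be a minimal parabolic subgroup containing $H=\rho(\Gamma)$. Let $\Opp(Q)$ be the variety of parabolic subgroups which contain $H$ and are opposite to $Q$. Then extension by zero and $\beta$ give an isomorphism
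\[
R\Gamma_c(\Opp(Q),\Ql)[-c]\xrightarrow{\ \sim\ }\St_\rho.
\]
\end{lem}
\begin{proof}
Write $Q=U\rtimes L$. By Lemma \ref{proj}c), every point of $\cB_I$ lies in the $Q$-orbit of a parabolic subgroup $P\supseteq L$. This orbit is $U/(U\cap P)$, and $P$ is its only $A_L$-fixed point. Let $\Omega_P$ be the set of $H$-fixed points in it.

Let $L\subseteq P_1\subseteq P_2$. By Lemma \ref{proj}a), the two orbits have the same dimension if and only if $P_1^Q=P_2^Q$. In that case the natural map between them is a $Q$-equivariant isomorphism, so $\Omega_{P_1}\cong\Omega_{P_2}$.

Filter each $\cB_I$ by its closed intersections with the unions of the $Q$-orbits of dimension at most $m$. The maps of the cube respect these filtrations. The $m$-th graded piece of $\St_\rho$ is a direct sum indexed by the groups $P'$ with Levi factor $L$ and $\dim U/(U\cap P')=m$. The summand of $P'$ is the total complex of the $R\Gamma_c(\Omega_P,\Ql)$ with $P^Q=P'$, and its transition maps are isomorphisms.

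By Lemma \ref{proj}b), this summand is acyclic unless $P'$ is the opposite $Q^-$ of $Q$. The group $Q^-$ is the only one with $m=\dim U$, the largest possible value, and $\Omega_{Q^-}=\Opp(Q)$.
\end{proof}

For $L\in\cL_c$ put
\[
j_L\colon Z_L:=G\times^L\Rep^\irr(L)\longrightarrow\Rep^c.
\]
The group $W_L$ acts on $Z_L$ over $\Rep^c$. A superscript $\det$ denotes the isotypic summand for the character $\det$ of $W_L$. The next result lifts Proposition \ref{euler} to sheaves.

\begin{prop}\label{key}
On $\Rep^c$ there is an isomorphism
\[
\St\ \cong\ \bigoplus_{L\in\cL_c}(Rj_{L!}\Ql)^{\det}[-c].
\]
\end{prop}
\begin{proof}
\emph{Step 1: the morphism.} Let $L$ be the standard Levi factor of $P=P_I$, and let $I'$ be the type of $P^-$. Over $\Rep^c$, the scheme $Z_L$ is the open subscheme of $\tR_I\times_{\Rep(G)}\tR_{I'}$ on which the two parabolic subgroups are opposite. Let $u\colon Z_L\to\tR_I$ be the first projection. Extension by zero, proper base change and $\beta$ give
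\[
Ru_!\Ql[-c]\longrightarrow\pi_I^*R\pi_{I'*}\Ql[-c]\longrightarrow\pi_I^*\St.
\]
The composite is an isomorphism by Lemma \ref{stalk}. By adjunction we obtain
\[
\varphi_L\colon\St\longrightarrow R\pi_{I*}\pi_I^*\St\cong Rj_{L!}\Ql[-c].
\]
We compose $\varphi_L$ with the projector onto the $\det$-part and sum over $L$. It remains to check that the result is an isomorphism at each geometric point $\rho$. We omit Tate twists from now on.

\emph{Step 2: the stalks.} Put $H=\rho(\Gamma)$. If $H$ is not completely reducible, then $\Opp(Q)$ and all fibres $j_L^{-1}(\rho)$ are empty by (i). So both stalks vanish.

Otherwise exactly one $L\in\cL_c$ contributes, and after conjugation $H$ is irreducible in $L$. Let $C$ be as in (i), with maximal torus $A=A_L$, Weyl group $W_C\subseteq W_L$ and $n$ positive roots. Let $\cP(L)$ be the set of parabolic subgroups with Levi factor $L$. For $Q\in\cP(L)$ the group $C\cap Q$ is a Borel subgroup of $C$. The variety $\Opp(Q)$ is the orbit of $Q^-$ under $R_u(C\cap Q)$, which is an affine space of dimension $n$. By Lemma \ref{stalk}, $\St_\rho$ is one-dimensional and lies in degree $2n+c$.

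By (i), the fibre $j_L^{-1}(\rho)\subseteq G/L$ is the union of the images of the maps
\[
\iota_w\colon C/A\to G/L,\qquad gA\mapsto g\dot wL\qquad(w\in W_L).
\]
Each $\iota_w$ is a universal homeomorphism onto a connected component of the fibre. The group $W_L$ permutes these components transitively, and the stabilizer of the image of $\iota_1$ is $W_C$. The character $\det$ restricts to the sign character of $W_C$.

The sign character occurs exactly once in $H^*(C/A)$, namely in degree $2n$. By Poincar\'e duality the same holds for $H_c^*(C/A)$. Hence the $\det$-part of $H_c^*(j_L^{-1}(\rho))$ is one-dimensional and lies in degree $2n$. It now suffices to show that our map is nonzero at $\rho$.

\emph{Step 3: generators.} We write $x\sim y$ if $x$ is a positive rational multiple of $y$. Such factors account for inseparable orbit maps.

A parabolic subgroup containing $H$ has a Levi factor $M\supseteq H$, and $A_M$ is $C$-conjugate to a subtorus of $A$. So each $\cB_{I''}$ is a finite disjoint union of closed orbits $O_Q=C\cdot Q$ with $Q\supseteq L$. For $Q\in\cP(L)$ we define two classes.
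\begin{compactitem}
\item Let $\kappa_Q\in H^{2n+c}(\St_\rho)$ be the image under $\beta$ of the class of trace one in $H^{2n}(O_Q)$.
\item Let $b_Q\in H_c^{2n}(C/A)$ be the class with integral one over the fibres of $C/A\to C/(C\cap Q)$.
\end{compactitem}
Since $\Opp(Q)$ is open in $O_{Q^-}$, Lemma \ref{stalk} sends the class of trace one on $\Opp(Q)$ to $\kappa_{Q^-}$. In particular the $\kappa_Q$ are nonzero. Since $u\circ\iota_w$ sends $gA$ to the $g$-conjugate of ${}^wP$, the construction of $\varphi_L$ gives
\begin{equation}\label{phi}
\iota_w^*\varphi_L(\kappa_{{}^wP^-})\sim b_{{}^wP}.
\end{equation}

\emph{Step 4: signs.} The parabolic subgroups containing $L$ correspond to the cones of a complete simplicial fan in $V_L$, whose chambers are the elements of $\cP(L)$. The edges of a cone of type $I''$ are labelled by $\Delta\setminus I''$. This orients all cones, compatibly with $W_L$. The signs in $\St$ are the resulting incidence numbers.

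For $Q\in\cP(L)$ let $o(Q)=\pm1$ compare the orientation of $Q$ with a fixed orientation of $V_L$. Then $o({}^wQ)=\det(w)\,o(Q)$. Let $\eta(Q)$ be the sign of the element of $W_C$ which takes $C\cap P$ to $C\cap Q$. As $W_C$ acts on $H_c^{2n}(C/A)$ by the sign character, we have $b_Q=\eta(Q)b_P$. We claim that
\begin{equation}\label{signs}
\eta(Q)\,o(Q)\,\kappa_Q\sim\eta(Q')\,o(Q')\,\kappa_{Q'}\qquad\text{for all }Q,Q'\in\cP(L).
\end{equation}
It is enough to treat chambers $Q,Q'$ with a common wall $Q''$.

Suppose that the wall lies in a root hyperplane of $C$. Then the corresponding reflection in $W_C$ exchanges $Q$ and $Q'$. So $O_Q=O_{Q'}$ and $\kappa_Q=\kappa_{Q'}$, while both $o$ and $\eta$ change sign.

Otherwise $C\cap Q=C\cap Q''=C\cap Q'$, and $\eta(Q)=\eta(Q')$. Let $Q_1$ be a parabolic subgroup of corank $c$ with $H\subseteq Q_1\subseteq Q''$. It has a Levi factor $M\supseteq H$, and $A_M$ is a maximal torus of the Borel subgroup $C\cap Q''$. So $Q_1$ is conjugate under this Borel subgroup to $Q$ or $Q'$, and is therefore equal to one of them.

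Thus the preimage of $O_{Q''}$ in corank $c$ is $O_Q\sqcup O_{Q'}$, and both orbits map bijectively onto $O_{Q''}$. The map $\beta$ kills the differential of a generator of $H^{2n}(O_{Q''})$. With the incidence numbers this reads $[Q'':Q]\kappa_Q\sim-[Q'':Q']\kappa_{Q'}$. The two chambers lie on opposite sides of the wall, so $[Q'':Q]\,o(Q)=-[Q'':Q']\,o(Q')$. This proves \eqref{signs}.

The product $\eta(Q)\eta(Q^-)=(-1)^n$ does not depend on $Q$. So \eqref{signs} gives $\kappa_{P^-}\sim\eta({}^wP)\det(w)\,\kappa_{{}^wP^-}$. By \eqref{phi} we get $\iota_w^*\varphi_L(\kappa_{P^-})\sim\det(w)\,b_P$ for all $w\in W_L$. Therefore
\[
\sum_{w\in W_L}\det(w)\,\iota_w^*\varphi_L(\kappa_{P^-})\sim b_P\neq0 .
\]
Up to the factor $\#W_L$, the left side is the pullback under $\iota_1$ of the $\det$-part of $\varphi_L(\kappa_{P^-})$. This finishes the proof.
\end{proof}

\section{Counting polynomials}\label{counting}

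\subsection{Closed formulas}
In this subsection $\Gamma$ may be any finitely generated group, and $G$ any reductive group over $k=\F_q$. Let $\mu$ be the M\"obius function of the finite poset of Levi subgroups of $G$. For a Levi subgroup $L$ put
\[
F(L):=\sum_{P\subseteq L}\epsilon_P\,\#\Hom(\Gamma,P(k)),
\]
where $P$ runs over the parabolic $k$-subgroups of $L$. For virtually free $\Gamma$ the summands are given by \eqref{homcount}.

\begin{thm}\label{formula}
With sums over Levi subgroups, we have
\begin{align*}
\#X^\irr(G)(k)&=\frac{\epsilon_G\,\#A_G(k)}{\#G(k)}\sum_L\mu(L,G)F(L),\\
\#X(G)(k)&=\frac1{\#G(k)}\sum_{L\subseteq M}\epsilon_M\,\#A_M(k)\,\mu(L,M)F(L).
\end{align*}
\end{thm}
\begin{proof}
Let $a(L)$ be the number of homomorphisms $\Gamma\to L(k)$ which are irreducible in $L$ over $\bar k$. Summing Proposition \ref{euler} over all homomorphisms $\Gamma\to M(k)$ gives $F(M)=\sum_{L\subseteq M}\epsilon_La(L)$. By M\"obius inversion,
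\begin{equation}\label{inversion}
\epsilon_M\,a(M)=\sum_{L\subseteq M}\mu(L,M)F(L).
\end{equation}

Fix $x\in X(G)(k)$. Consider the pairs $(\rho,M)$ over $\bar k$ such that $M$ is a Levi subgroup, $\rho$ is irreducible in $M$, and $\rho$ lies over $x$. By (i) and (iii), they form one Frobenius-stable orbit of $G(\bar k)$. The stabilizer of $(\rho,M)$ has identity component $A_M$.

By Lang's theorem there is a rational pair. Let $\Pi$ be the component group of its stabilizer. The $G(k)$-orbits of rational pairs correspond to the Frobenius-twisted conjugacy classes of $\Pi$. The orbit belonging to a class with twisted centralizer $\Pi'$ has $\#G(k)/(\#A_M(k)\,\#\Pi')$ elements. The numbers $1/\#\Pi'$ add up to $1$. Hence $\sum\#A_M(k)=\#G(k)$, where the sum is over the rational pairs above $x$.

Summing over $x$ gives $\#G(k)\,\#X(G)(k)=\sum_M\#A_M(k)\,a(M)$. The points of $X^\irr(G)$ contribute exactly the term $M=G$. Now apply \eqref{inversion}.
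\end{proof}

The proof treats each point $x$ separately. So the formulas also count the points of any subset of $X(G)(k)$, provided that $F$ counts only the homomorphisms lying over it. This covers the refinement by dimension vectors in \cite{Ko}.

\subsection{The main theorem}
Let $\Gamma$ be virtually free and $G$ split again.

\begin{prop}\label{good}
The complexes $h(X^\irr(G))$ and $h(X(G))$ are good.
\end{prop}
\begin{proof}
We show that $h(\Rep^\irr(G))$ is good by induction on the semisimple rank. Since $[\tR_I/G]=[\Rep(P_I)/P_I]$, Proposition \ref{repgood} and Lemma \ref{action} show that each $h(\tR_I)$ is good. Hence $h(\Rep(G),\St)$ is good.

Let $c>0$ and $L\in\cL_c$. Since $[Z_L/G]=[\Rep^\irr(L)/L]$, the complex $h(Z_L)$ is good by induction and Lemma \ref{action}. By Proposition \ref{key}, $h(\Rep^c,\St)$ is good. The localization triangles now show that $h(\Rep^0,\St)=h(\Rep^\irr(G))$ is good.

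The same applies to all standard Levi subgroups of $G$, so the claim follows from Lemma \ref{strata}.
\end{proof}

For $q=p^a$, let $\Fr_q$ denote the $a$-th power of the geometric Frobenius class at $p$.

\begin{thm}\label{main}
Let $Y$ be $X(G)$ or $X^\irr(G)$.
\begin{compactenum}[a)]
\item There are a finite Galois extension $K_0/\Q$, unramified outside $N$, and polynomials $R_\sigma\in\Z[s]$, indexed by the conjugacy classes of $\Gal(K_0/\Q)$, such that
\[
\#Y(\F_q)=R_{\Fr_q}(q)\qquad\text{for all prime powers $q$ coprime to $N$.}
\]
If $\Gamma$ is free, then $K_0=\Q$. If $G=\GL_d$, one can take $K_0=\Q(\zeta_N)$.
\item Each $H^i_c(Y(\C),\Q)$ is of Hodge--Tate type. The E-polynomial of $Y(\C)$ is $R_1(xy)$.
\item Let $p\nmid N\ell$. The eigenvalues of Frobenius on $H_c^i(Y_{\bar\F_p},\Ql)$ are powers of $p$ times roots of unity. The number of those of absolute value $p^j$ is the Hodge number $h^{j,j}$ of $H_c^i(Y(\C),\Q)$.
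\end{compactenum}
\end{thm}
\begin{proof}
We apply Proposition \ref{good}. An irreducible constituent of the Galois representation $H^i_c(Y_{\bar\Q},\Ql)$ becomes semisimple over the Galois extension $K$. By (T) it has the form $V(-j)$, where $V$ factors through $\Gal(K/\Q)$. By (L), $V$ is unramified outside $N\ell$. The trace formula gives virtual characters $\chi_j$ of $\Gal(K/\Q)$ with
\[
\#Y(\F_q)=\sum_j\chi_j(\Fr_q)\,q^j\qquad\text{for $q$ coprime to $N\ell$.}
\]

Put $R_\sigma=\sum_j\chi_j(\sigma)s^j$. By Chebotarev's theorem, this Laurent polynomial takes the integer value $\#Y(\F_p)$ at infinitely many primes $p$. So it has rational coefficients and does not depend on $\ell$. Its coefficients are algebraic integers, hence integers. Its part of negative degree takes integer values tending to zero, so that part vanishes.

For any $p\nmid N$ we may choose $\ell\neq p$. Hence the formula holds in characteristic $p$, and $\sigma\mapsto R_\sigma$ is invariant under multiplication by the inertia groups at $p$. We take for $K_0$ the largest subfield of $K$ unramified outside $N$. If $\Gamma$ is free, then $N=1$ and $K_0=\Q$. The case of $\GL_d$ follows from Proposition \ref{repgood}. This proves a).

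The weight graded piece $\operatorname{Gr}^W_wH^i_c$ is a cohomology group of a complex whose terms are the groups $H^w$ of smooth projective varieties over $\Q$. The differentials are signed sums of pullbacks.\footnote{see \cite{De}} By purity and (T), this piece vanishes for odd $w$. For $w=2j$ it is, over $K$, a successive extension of copies of $\Ql(-j)$.

The Hodge--Tate decomposition at a place above $\ell$ is functorial.\footnote{see \cite{Fa}} So it identifies the Hodge numbers of $\operatorname{Gr}^W_wH^i_c$ with the multiplicities of its Hodge--Tate weights. Hence $\operatorname{Gr}^W_{2j}H^i_c$ is of type $(j,j)$, and its dimension is the total dimension of the constituents $V(-j)$. This proves b). Together with (L), it also proves c).
\end{proof}

\section{Examples}\label{examples}

\subsection{A field which is not suitable}
Let $\Gamma=\mathbf{PSL}_2(\Z)=C_2*C_3$, $G=\GL_2$ and $q\equiv5\bmod6$. There are $(q^2+q+2)(q^2-q+1)$ homomorphisms to $G(\F_q)$, and $2q+2$ to each of the $q+1$ Borel subgroups. There are $4$ homomorphisms to each of the $q(q+1)/2$ split maximal tori, and $6$ to each of the $q(q-1)/2$ nonsplit ones. Theorem \ref{formula} gives
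\[
r^\irr_{\GL_2}(q)=\frac{q^4-q^2}{q(q^2-1)}=q .
\]
For $q\equiv1\bmod6$ the count is $3(q-2)$ by \cite{Ko}. So a single polynomial does not suffice.

\subsection{Free groups}
Let $\Gamma$ be free of rank $g+1$. Then $F(L)=\#L(k)\sum_P\epsilon_P\,\#P(k)^g$, where $P$ runs over the parabolic $k$-subgroups containing a fixed Borel $k$-subgroup of $L$. Write $R^\sss_G$ for the counting polynomial of $X(G)$, and put $a_g=(s^3-s)^g-(s^2-s)^g$. For $\SL_2$ we recover the polynomial of \cite{CL},
\[
R^\sss_{\SL_2}=a_g+\tfrac s2\bigl((s-1)^g+(s+1)^g\bigr).
\]

Let $G$ be $\Sp_4$ or $\mathbf G_2$, with Weyl group of order $2m=8$ or $12$. We sum in turn over $L=G$, the Levi subgroups of corank one, and the maximal tori. This gives
\begin{align*}
R^\sss_G={}&s^{mg}\Bigl((s^2-1)^g(s^m-1)^g-2(s-1)^g(s^2-1)^g+(s-1)^{2g}\Bigr)\\
&+s\bigl((s-1)^g+(s+1)^g\bigr)a_g+\tfrac12s^2(s^2-1)^g\\
&+\tfrac1{2m}\Bigl((s^2+(m-2)s)(s-1)^{2g}+(s^2-(m-2)s)(s+1)^{2g}\Bigr)\\
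&+\tfrac1{2m}\sum_\tau(s^2-\tau s)(s^2-\tau s+1)^g .
\end{align*}
Here $\tau$ runs over the traces of the rotations other than $\pm1$ in the Weyl group. These are $0,0$ for $m=4$ and $1,1,-1,-1$ for $m=6$. For the free group of rank two we get
\begin{align*}
R^\sss_{\Sp_4}&=s^{10}-s^8-2s^7+2s^6+2s^5-s^4-s^2,\\
R^\sss_{\mathbf G_2}&=s^{14}-s^{12}-2s^9+2s^8+2s^5-s^4-s^2.
\end{align*}

\subsection{Characteristic dividing $N$}
The next result is a universality statement in the spirit of Mn\"ev's theorem.

\begin{prop}\label{modular}
Let $Y\subseteq\mathbb G_m^a$ be a nonempty closed subscheme over $\F_p$. There is a finitely generated virtually free group $\Gamma$ with $N=p$ and the following property. For every power $q$ of $p$, each of the numbers $r^\sss_{\GL_2}(q)$ and $r^\irr_{\GL_2}(q)$ exceeds the corresponding number for the free group of rank $a+1$ by
\[
q^{a+1}(q-1)^{a+2}\,\#Y(\F_q).
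\]
\end{prop}
\begin{proof}
Define $Y$ by polynomials of degree at most $D\geq1$ in the coordinates $t_1,\dots,t_a$. Let $E\subseteq\mathcal O(Y)$ be the $\F_p$-span of the monomials of degree at most $D$, with nonnegative exponents. Let $E'$ be the span of those of degree less than $D$. The additive group $E$ is finite, and multiplication by the unit $t_i$ embeds $E'$ into $E$. So
\[
\Gamma=\langle E,g_0,\dots,g_a\mid g_ieg_i^{-1}=t_ie\ \text{ for }e\in E',\ 1\leq i\leq a\rangle
\]
is virtually free with $N=p$.

The homomorphisms $\rho\colon\Gamma\to\GL_2(\F_q)$ which kill $E$ are those of the free group on the $g_i$. They include all semisimple representations which are not absolutely simple, because $E$ is a $p$-group.

If $\rho(E)\neq1$, then $\rho(E)$ fixes exactly one of the $q+1$ lines. Choose a basis adapted to this line. Then $\rho(e)=\left(\begin{smallmatrix}1&x(e)\\0&1\end{smallmatrix}\right)$ for a nonzero additive map $x\colon E\to\F_q$. Since $E=E'+\sum_it_iE'$, the relations force $x|_{E'}\neq0$. Hence $\rho(g_i)$ is upper triangular for $i\geq1$.

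Let $\tau_i$ be the ratio of the diagonal entries of $\rho(g_i)$. The relations say that $x(t_ie)=\tau_ix(e)$ for $e\in E'$. They hold if and only if $\tau\in Y(\F_q)$ and $x$ is a nonzero multiple of evaluation at $\tau$. This gives $(q-1)\#Y(\F_q)$ pairs $(x,\tau)$, each with $(q(q-1))^a$ choices for $\rho(g_1),\dots,\rho(g_a)$.

Such a $\rho$ is absolutely simple if and only if $\rho(g_0)$ is not upper triangular. This leaves $q^2(q-1)^2$ choices for $\rho(g_0)$. Multiplying these numbers and dividing by $\#\PGL_2(\F_q)=q(q^2-1)$ gives the claim.
\end{proof}

Take for $Y$ the intersection of a smooth Weierstrass cubic with $\mathbb G_m^2$. For $q=p^b$ we have $\#Y(\F_q)=q-\omega^b-\bar\omega^b+O(1)$ with $|\omega|=\sqrt p$. Suppose that one of the two counting functions were polynomial on the multiples $b$ of some $b_0$. By Theorem \ref{main} for the free group, $\#Y(\F_q)-q$ would then be a rational function of $q$. Being $O(\sqrt q)$, it would be bounded. But $|\omega^b+\bar\omega^b|\geq\sqrt q$ for infinitely many multiples $b$ of $b_0$. This proves the last assertion of Theorem \ref{summary}.

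\section{Structural properties}\label{structure}
\noindent Let $G^{\rm sc}$ be the simply connected cover of the derived group of $G$. The order $f$ of its centre is the index of connection. It depends only on the Coxeter type of the Weyl group.

We compare two groups by passing to a characteristic in which an isogeny between them is bijective. A related counting argument for $\SL_n$ and $\PGL_n$ with $n$ odd is due to Mozgovoy.\footnote{see \cite[Remark 6]{LM} and \cite[\S1]{FNZ}} Theorem \ref{main}c) lets us use this idea in small characteristic and in each cohomological degree.

\begin{thm}\label{duality}
Let $G$ and $G'$ have the same rank and Weyl groups of the same Coxeter type. Assume that $N$ is coprime to $f$. Then $H^i_c(X(G)(\C),\Q)$ and $H^i_c(X(G')(\C),\Q)$ have the same mixed Hodge numbers for every $i$. The same holds for $X^\irr$.
\end{thm}
\begin{proof}
First let $G_1$ and $G_2$ be split groups for which there is an isogeny $\alpha\colon G_{1,\F_p}\to G_{2,\F_p}$ with infinitesimal kernel, where $p\nmid N$. A power of Frobenius kills the kernel. So there is an isogeny $\alpha'$ in the opposite direction such that $\alpha'\alpha$ and $\alpha\alpha'$ are powers of Frobenius.

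The induced maps between the character varieties over $\F_p$ then also compose to powers of Frobenius. Hence they are universal homeomorphisms, and they preserve irreducibility. By (iii) and Theorem \ref{main}c), with $\ell\neq p$, the groups $G_1$ and $G_2$ give the same mixed Hodge numbers.

The kernel of the central isogeny $G^{\rm sc}\times A_G\to G$ embeds into the centre of $G^{\rm sc}$. So this isogeny factors into isogenies of split groups with kernels $\mu_p$, where $p\mid f$. Each step is of the above kind in its own characteristic $p$. We may therefore assume that $G$ and $G'$ are products of a torus and a simply connected group.

They can then differ only by exchanging factors $\mathbf{Spin}_{2n+1}$ and $\Sp_{2n}$. If such a factor occurs, then $f$ is even and $N$ is odd. In characteristic $2$ the special isogeny $\mathbf{Spin}_{2n+1}\to\Sp_{2n}$ has infinitesimal kernel. So the first case applies once more.
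\end{proof}

Langlands dual groups have the same rank and the same Weyl group, and $N=1$ for free groups. Theorems \ref{main} and \ref{duality} therefore prove the conjecture of \cite{FNZ}, with equality of all mixed Hodge numbers and not only of E-polynomials.

The condition on $N$ cannot be omitted. For $\Gamma=\mathbb D_\infty=C_2*C_2$, the variety $X(\SL_2)_\C$ consists of four points, since all involutions of $\SL_2(\C)$ are central. On the other hand $X(\PGL_2)_\C$ contains a curve, which parametrizes pairs of involutions. This completes the proof of Theorem \ref{summary}.

\begin{thebibliography}{99}
\bibitem{Al} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014).
\bibitem{BH} D. Baraglia, P. Hekmati, \emph{Arithmetic of singular character varieties and their $E$-polynomials}, arXiv:1602.06996.
\bibitem{BMR} M. Bate, B. Martin, G. R\"ohrle, \emph{A geometric approach to complete reducibility}, Invent. Math. 161 (2005).
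\bibitem{BCT} J. Booher, S. Cotner, S. Tang, \emph{Lifting $G$-valued Galois representations when $\ell\neq p$}, arXiv:2211.03768.
\bibitem{BT} A. Borel, J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965).
\bibitem{BDIKP} C. Bu, B. Davison, A. Ib\'a\~nez N\'u\~nez, T. Kinjo, T. P\u{a}durariu, \emph{Cohomology of symmetric stacks}, preprint (2025).
\bibitem{CL} S. Cavazos, S. Lawton, \emph{E-polynomial of $\mathrm{SL}_2(\C)$-character varieties of free groups}, arXiv:1401.0228.
\bibitem{Co} S. Cotner, \emph{Morphisms of character varieties}, Int. Math. Res. Not. (2024).
\bibitem{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk, G. Moss, \emph{Moduli of Langlands parameters}, arXiv:2009.06708.
\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem{DL} P. Deligne, G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
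\bibitem{SGA3} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes (SGA 3)}, Lecture Notes in Math. 151--153.
\bibitem{Fa} G. Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. 1 (1988).
\bibitem{FNZ} C. Florentino, A. Nozad, A. Zamora, \emph{Serre polynomials of $SL_n$- and $PGL_n$-character varieties of free groups}, J. Geom. Phys. 161 (2021), 104008.
\bibitem{GZ} \'A. Gonz\'alez-Prieto, A. Zamora, \emph{Root data in character varieties}, arXiv:2408.03111.
\bibitem{KPS} A. Karrass, A. Pietrowski, D. Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. 16 (1973).
\bibitem{Ko} F. Korthauer, \emph{Arithmetic representation growth of virtually free groups}, Math. Z. 310 (2025), Article 57; arXiv:2201.12319.
\bibitem{LM} S. Lawton, V. Mu\~noz, \emph{E-polynomial of the $\mathrm{SL}(3,\C)$-character variety of free groups}, arXiv:1405.0816.
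\bibitem{LZ} Y. Liu, W. Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.
\bibitem{MR} S. Mozgovoy, M. Reineke, \emph{Arithmetic of character varieties of free groups}, arXiv:1402.6923.
\bibitem{Ol} M. Olsson, \emph{Fujiwara's theorem for equivariant correspondences}, J. Algebraic Geom. 24 (2015).
\bibitem{Re} M. Reineke, \emph{Counting rational points of quiver moduli}, Int. Math. Res. Not. (2006).
\bibitem{Trees} J.-P. Serre, \emph{Trees}, Springer, 1980.
\bibitem{Se} J.-P. Serre, \emph{Compl\`ete r\'eductibilit\'e}, S\'em. Bourbaki, Exp. 932, Ast\'erisque 299 (2005).
\bibitem{Ses} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).
\bibitem{So} L. Solomon, \emph{The Steinberg character of a finite group with $BN$-pair}, in: Theory of Finite Groups, Benjamin, 1969.
\end{thebibliography}
\end{document}
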